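\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Proj}{Proj}
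\DeclareMathOperator{\Spec}{Spec}

\title{K-moduli of log Fano quadric arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the K-moduli compactifications of log pairs formed by a complete intersection of $k\geq 0$ quadrics in $\PP^n$, together with $l$ quadric sections and $m$ hyperplane sections. The description holds for all coefficients, as soon as $n\geq 2(k+l)(k+l+1)+m$. Every K-semistable limit is a complete intersection in a weighted projective space with weights $1$ and $2$, and all wall crossings come from a single variation of GIT problem. In particular, we obtain a criterion for the K-stability of arrangements of quadrics in projective space, and we find walls at which projective space is replaced by weighted cones over intersections of quadrics. We also compute the K-semistable domain of every arrangement with simple normal crossings. The limits are controlled by slope inequalities for the tangent sheaf, in place of local volume estimates.
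\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

K-polystable log Fano pairs form projective moduli spaces \cite{BX,BLX,LXZ}, and these spaces change by wall crossings when the coefficients of the boundary vary \cite{ADL}. The general theory does not say which pairs they parametrise. Most explicit answers are in low dimension, and they come from a comparison with Geometric Invariant Theory (GIT). This was carried out for del Pezzo surfaces in \cite{OSS}, and for cubic surfaces with a hyperplane section in \cite{GMS}. Papazachariou \cite{Pap} set up the variation of GIT (VGIT) problem for a complete intersection of $k$ hypersurfaces of the same degree together with $m$ hyperplanes. He identified it with K-moduli across the first wall for quartic del Pezzo surfaces, and the remaining walls were treated in \cite{MPZ}. In arbitrary dimension, the results closest to ours are those of Spotti--Sun \cite{SS} on intersections of two quadrics, and Fujita's criterion \cite{FujArr} for hyperplane arrangements.

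In this paper we treat the case in which the equations and the boundary divisors have degree at most two, in large dimension. Fix integers $k,l,m\geq 0$ with $\kappa:=k+l\geq 1$, and positive rational numbers $\vec b=(b_1,\dots,b_l)$, $\vec c=(c_1,\dots,c_m)$. A \emph{quadric arrangement} is a pair
\[
(X,\Delta),\qquad \Delta=\sum_{j=1}^l b_jD_j+\sum_{i=1}^m c_iH_i,
\]
where $X\subset\PP^n$ is a smooth complete intersection of $k$ quadrics, the $D_j$ are quadric sections, the $H_i$ are hyperplane sections, and $\sum D_j+\sum H_i$ has simple normal crossings. If $k=0$ then $X=\PP^n$. We regard the divisors $D_j$ and $H_i$ as a marking of the pair.

Let $V$ be the space of linear forms on $\PP^n$, and write $X=\{f_1=\dots=f_k=0\}$ and $D_j=\{q_j=0\}$. Introduce variables $t_1,\dots,t_l$ of weight $2$, spanning a space $T$. The equations $f_1,\dots,f_k,t_1-q_1,\dots,t_l-q_l$ and the hyperplanes define a point of
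\[
\cP:=\Gr(\kappa,S^2V\oplus T)\times\PP(V)^m .
\]
The reductive group $G=(\GL(V)\times\mathbb G_m^l)/\mathbb G_m$ acts on $\cP$. In Section \ref{sec:vgit} we attach to $(\vec b,\vec c)$ an explicit linearisation, with quotient $\overline M^{GIT}(\vec b,\vec c)$. Our main result is the following.

\begin{theorem}[see Theorem \ref{thm:main}]\label{thm:intro}
Let $n\geq 2\kappa(\kappa+1)+m$. For every choice of coefficients $(\vec b,\vec c)$, the isomorphism classes of marked K-semistable limits of quadric arrangements correspond bijectively to the GIT semistable orbits in $\cP$. K-polystable pairs correspond to polystable orbits, and K-stable pairs to stable orbits. In particular, $\overline M^{GIT}(\vec b,\vec c)$ parametrises exactly the marked K-polystable limits.
\end{theorem}

\begin{corollary}[see Corollary \ref{cor:walls}]
Under the same assumption, the variety underlying a K-semistable limit is the cone in $\PP(1^{n+1},2^j)$ over a complete intersection of $k+j$ quadrics in $\PP^n$, for some $0\leq j\leq l$.
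\end{corollary}

\subsection*{Wall crossings for arrangements of quadrics}

The variables $t_j$ are needed because the underlying variety changes at the walls. For a single conic in $\PP^2$ this is the degeneration to $\PP(1,1,4)$ studied by Li--Sun \cite{LS}. Theorem \ref{thm:intro} describes such changes for any number of quadrics. For example, take $l$ quadrics in $\PP^n$ with the same coefficient $b$. We show that there are walls at
\[
b=\frac{j(n+1)}{2l(n+1-j)},\qquad j=1,\dots,l,
\]
and that cones over intersections of $j$ quadrics first appear at the $j$-th of these values. At the last value, the quotient becomes that of complete intersections of $l$ quadrics. The relation between this endpoint and the K-moduli of complete intersections was studied by Si--Zhang--Zhou \cite{SZZ}.

We also determine the K-semistable domain, in the sense of Loginov--Zhou \cite{LoZ}, of every arrangement. Put
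\begin{equation}\label{eq:eps}
\eps=\eps(\vec b,\vec c):=\frac{k+2\sum b_j+\sum c_i}{n+1-k},\qquad a:=\frac{1+\eps}{2}.
\end{equation}

\begin{corollary}[see Corollary \ref{cor:domain}]
Let $n\geq 2\kappa(\kappa+1)+m$. A quadric arrangement is a K-semistable log Fano pair if and only if $b_j\leq a$ and $c_i\leq\eps$ for all $i,j$. If $\kappa\geq 2$ and these inequalities are strict, then it is K-stable.
\end{corollary}

\subsection*{Log Fano complete intersections}

When $l=0$, our quotients are the VGIT quotients of \cite{Pap} for $k$ quadrics and $m$ hyperplanes. Theorem \ref{thm:intro} then identifies K-stability with VGIT stability at the slopes
\[
\frac{c_i}{a}=\frac{2(n+1-k)\,c_i}{n+1+c_1+\dots+c_m}.
\]
For $n=4$, $k=2$, $m=1$ and $c_1=1-\beta$, this expression is the slope $6(1-\beta)/(6-\beta)$ of \cite{Pap}. That case lies outside our range of dimensions. We do not claim that the bound on $n$ is sharp, and we prove nothing about equations of degree three or more.

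\subsection*{Controlling the limits}

We use the moduli continuity method \cite{OSS,SS}. Its main step is to show that a K-semistable limit lies in the expected ambient space, and this is usually deduced from a lower bound on local volumes. That bound becomes weak here. As $n\to\infty$, the anticanonical volume of an intersection of $k$ quadrics, divided by that of the projective space of the same dimension, tends to $2^k\exp(-k)$.

Instead, we study the rational map given by the limits of the linear forms and of the $t_j$. If its fibres have positive dimension, then the conormal sheaf of the image of the linear forms has large rank. The projective fundamental forms force this sheaf to be very negative. The foliation by fibres is then too positive for a K\"ahler--Einstein pair. The slope inequality needed for this is proved by the approximation method of Guenancia \cite{Gue} and Druel--Guenancia--P\u aun \cite{DGP}; see also \cite{LiTan} for log smooth pairs. We regularise the boundary by forms that vanish along the foliation, which is why large coefficients cause no loss.

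\subsection*{Outline of the paper}

Section \ref{sec:prelim} lists the results on K-stability that we use. In Section \ref{sec:vgit} we set up the VGIT problem and find the coefficients for which it is non-empty. In Section \ref{sec:slopes} we prove the slope inequalities, and in Section \ref{sec:limits} we use them to classify the limits. In Section \ref{sec:cm} we compute the CM weight and show that K-semistability implies GIT semistability. Section \ref{sec:main} contains the proof of the main theorem and its consequences.

\section{Preliminaries}\label{sec:prelim}

We work over $\CC$. A \emph{log Fano pair} is a projective klt pair $(X,\Delta)$ with $-K_X-\Delta$ ample. K-semistable pairs are always understood to be log Fano, and families of pairs are $\QQ$-Gorenstein.

Write $-K_X-\Delta\sim_\QQ rL$ with $L$ ample. A \emph{$q$-basis type divisor} is a divisor $\frac{1}{q\,h^0(qL)}\sum\operatorname{div}(g_i)$, where the $g_i$ form a basis of $H^0(X,qL)$. For a divisorial valuation $v$, let $A_{X,\Delta}(v)$ be its log discrepancy. Let $S_L(v)$ be the limit, over sufficiently divisible $q$, of the largest value of $v$ on a $q$-basis type divisor.

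\begin{theorem}[\cite{FujVal,LiVal,BJ}]\label{thm:val}
The following are equivalent for a log Fano pair $(X,\Delta)$:
\begin{enumerate}
\item it is K-semistable;
\item $A_{X,\Delta}(v)\geq rS_L(v)$ for every divisorial valuation $v$;
\item for every $0<\lambda<1$ and all large divisible $q$, the pair $(X,\Delta+\lambda rB)$ is log canonical for every $q$-basis type divisor $B$.
\end{enumerate}
Moreover, if a normal test configuration has integral central fibre and induces the valuation $v$, then its Donaldson--Futaki invariant is a positive multiple of $A_{X,\Delta}(v)-rS_L(v)$.
\end{theorem}

\begin{theorem}\label{thm:moduli}
\leavevmode
\begin{enumerate}
\item K-semistability is open in families \cite{BLX}.
\item A K-semistable pair has a special test configuration with K-polystable central fibre \cite{LWX}. A pair is K-stable if and only if it is K-polystable with finite automorphism group \cite{BX}.
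\item A family of K-semistable pairs over a punctured smooth curve extends, after finite base change, to a family with K-semistable central fibre. K-polystable pairs with fixed numerical invariants have a projective moduli space \cite{BHLLX,LXZ}.
\item A K-polystable pair has a weak K\"ahler--Einstein metric \cite[Theorem 1.6]{LXZ}. This metric has bounded potentials and is smooth on $X_{\mathrm{reg}}\setminus\operatorname{Supp}\Delta$ \cite{BBEGZ}.
\end{enumerate}
\end{theorem}

\begin{proposition}[{\cite[Proposition 2.11]{LZ}}]\label{prop:cone}
Let $(D,\Gamma)$ be a K-semistable pair of dimension $d-1$. Let $M$ be an ample line bundle with $-K_D-\Gamma\sim_\QQ\gamma M$, where $0<\gamma\leq d$. Then the projective cone over $(D,M)$, with boundary the cone over $\Gamma$ plus $1-\gamma/d$ times the section at infinity, is K-semistable.
\end{proposition}

For the rest of the paper we put $N=n+1$ and $e=n-k$, and we assume
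\begin{equation}\label{eq:range}
n\geq 2\kappa(\kappa+1)+m.
\end{equation}
A quadric arrangement has dimension $e$. If $L=\cO_X(1)$, then
\begin{equation}\label{eq:r}
-K_X-\Delta\sim_\QQ rL,\qquad r=N-2k-2\sum b_j-\sum c_i=(1-\eps)(e+1).
\end{equation}

\section{VGIT of quadric arrangements}\label{sec:vgit}

\subsection{Stability conditions}

We write points of $\cP$ as $p=(R,h_1,\dots,h_m)$. In the definition of $G$, the subgroup $\mathbb G_m$ acts with weight $1$ on $V$ and weight $2$ on $T$.

For sufficiently divisible $M$, an \emph{invariant of degree $M$} is a polynomial $\Phi$ of degree $Ma$ in the Pl\"ucker coordinates of $R$ and of degree $Mc_i$ in the coefficients of $h_i$, such that
\begin{equation}\label{eq:inv}
\Phi\big((g,u)\cdot p\big)=\det(g)^{M\eps}\prod_ju_j^{M(a-b_j)}\,\Phi(p)\qquad\text{for }(g,u)\in\GL(V)\times\mathbb G_m^l.
\end{equation}
By \eqref{eq:eps} we have
\begin{equation}\label{eq:shift}
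\eps N+2\sum_j(a-b_j)-2a\kappa-\sum_ic_i=0,
\end{equation}
so this defines an ample $G$-linearisation. We denote its semistable locus by $\cP^{ss}$.

A one-parameter subgroup $\lambda$ is given by a basis $x_0,\dots,x_n$ of $V$ with weights $w_0,\dots,w_n$, and by weights $\tau_j$ for the $t_j$. Let $\wt(h_i)$ be the least weight occurring in $h_i$. Let $\wt(R)$ be the least weight occurring in the Pl\"ucker vector of $R$. By the Hilbert--Mumford criterion, $p$ is semistable if and only if
\begin{equation}\label{eq:mu}
\mu(p,\lambda):=\eps\sum_iw_i+\sum_j(a-b_j)\tau_j-a\wt(R)-\sum_ic_i\wt(h_i)\geq 0
\end{equation}
for all $\lambda$. For fixed $p$ and $\lambda$, this is an affine function of $(\vec b,\vec c)$.

\begin{definition}
Let $\cP^\circ\subset\cP$ be the open set on which no $t_j$ lies in $R$ and every non-zero quadric in $R\cap S^2V$ has rank at least $2\kappa+3$. For $p\in\cP^\circ$ put
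\[
A_p=\CC[x,t]/(R),\qquad X_p=\Proj A_p,\qquad \Delta_p=\sum b_j\{t_j=0\}+\sum c_i\{h_i=0\}.
\]
\end{definition}

\begin{lemma}\label{lem:good}
Let $p\in\cP^\circ$, and write $W=R\cap S^2V$ and $\dim W=k+j$. Then $0\leq j\leq l$, and
\[
A_p\cong\big(\CC[x]/(W)\big)[y_1,\dots,y_j],\qquad\deg y_i=2.
\]
This ring is a factorial complete intersection of dimension $e+1$, with Hilbert series $(1-z^2)^k/(1-z)^N$. Two points of $\cP^\circ$ define isomorphic marked pairs if and only if they lie in the same $G$-orbit.
\end{lemma}

\begin{proof}
The image of $R$ in $T$ has dimension $l-j$, so we can eliminate $l-j$ of the variables of weight two. This gives the presentation.

Suppose that $W\neq 0$. The Jacobian matrix of $W$ drops rank only on the union of the kernels of the non-zero quadrics in $W$. This union has dimension at most
\[
N-(2\kappa+3)+\dim W-1\leq N-\dim W-4.
\]
So $\Spec A_p$ is a complete intersection which is smooth in codimension three. It is therefore normal, and it is factorial by Grothendieck's theorem \cite[Expos\'e XI]{SGA2}. The same conclusions are clear if $W=0$.

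The grading action is free outside $\{x=0\}$, which has codimension at least two. Hence the class group of $X_p$ is freely generated by $L=\cO(1)$, and $A_p=\bigoplus_qH^0(X_p,qL)$. An isomorphism of marked pairs thus induces an isomorphism of graded rings which preserves each $t_j$ and each $h_i$ up to a scalar. Such an isomorphism comes from $G$. The converse is clear.
\end{proof}

Let $\Pi$ be the set of real vectors $(\vec b,\vec c)$ with $0\leq b_j\leq a$ and $0\leq c_i\leq\eps$. These inequalities are affine. On $\Pi$ we have $\eps(N-k)\leq k+(1+\eps)l+\eps m$, so \eqref{eq:range} gives
\begin{equation}\label{eq:small}
\eps\leq\frac{\kappa}{N-\kappa-m}<\frac1{2\kappa+1}.
\end{equation}
In particular $\Pi$ is a polytope.

\begin{lemma}\label{lem:ssgood}
If $p\in\cP^{ss}$, then $(\vec b,\vec c)\in\Pi$ and $p\in\cP^\circ$.
\end{lemma}

\begin{proof}
We apply \eqref{eq:mu} to one-parameter subgroups with weights $0$ and $1$. For these, $\wt(R)$ and all $\wt(h_i)$ are non-negative.

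Giving weight $1$ to $h_i$ alone yields $c_i\leq\eps$. Giving weight $1$ to $t_j$ alone yields $b_j\leq a$. If $t_j\in R$, the same subgroup has $\mu=-b_j<0$, which is impossible. Finally, suppose that $R\cap S^2V$ contains a quadric of rank $\varrho>0$, and give weight $1$ to the $\varrho$ variables in which it is written. Then $\wt(R)\geq 2$, so $\eps\varrho\geq 2a$. By \eqref{eq:small}, $\varrho\geq 1+1/\eps>2\kappa+2$.
\end{proof}

\subsection{Non-emptiness}

At a vertex of $\Pi$, at least $l+m$ of the defining inequalities are equalities. The two bounds on one coefficient can coincide only if $\eps=0$, and then all coefficients vanish. So each vertex is determined by subsets $J\subset\{1,\dots,l\}$ and $I\subset\{1,\dots,m\}$, with $b_j=a$ for $j\in J$, $c_i=\eps$ for $i\in I$, and all other coefficients zero. Writing $k'=k+|J|$ and $N'=N-|I|$, we have at this vertex
\begin{equation}\label{eq:vertex}
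\eps=\frac{k'}{N'-k'},\qquad \frac{2ak'}{N'}=\eps.
\end{equation}

\begin{proposition}\label{prop:nonempty}
Let $(\vec b,\vec c)\in\Pi$. Then the point of $\cP$ attached to any quadric arrangement is GIT semistable, and a general quadric arrangement is K-semistable.
\end{proposition}

\begin{proof}
Both \eqref{eq:mu} and the inequality in Theorem \ref{thm:val}(2) are affine in the coefficients. So it suffices to check them at each vertex $(J,I)$.

Let $W_J$ be the span of $f_1,\dots,f_k$ and the $q_j$ with $j\in J$. The component of the Pl\"ucker vector of $R$ which involves exactly the $t_j$ with $j\notin J$ is, up to sign, the Pl\"ucker vector of $W_J$ times $\bigwedge_{j\notin J}t_j$. Hence
\[
\wt(R)\leq\wt(W_J)+\sum_{j\notin J}\tau_j.
\]
The quotient filtration on $V'=V/\langle h_i:i\in I\rangle$ has total weight at most $\sum w_i-\sum_{i\in I}\wt(h_i)$. The image of $W_J$ in $S^2V'$ defines a smooth complete intersection. It is therefore a semistable point of $\Gr(k',S^2V')$, because the discriminant does not vanish on it (see \cite{Ben}). It follows that
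\begin{equation}\label{eq:WJ}
\wt(W_J)\leq\frac{2k'}{N'}\Big(\sum_i w_i-\sum_{i\in I}\wt(h_i)\Big).
\end{equation}
Together with \eqref{eq:vertex}, these two inequalities give $\mu\geq 0$.

For the second claim we follow the cone construction used in \cite{SZZ}. Let $Y$ be the intersection of $X$ with the divisors indexed by $J$ and $I$. It is a general complete intersection of $k'$ quadrics in $\PP^{N'-1}$, and $-K_Y=(1-\eps)(\dim Y+1)L$ by \eqref{eq:vertex}. A general Fano complete intersection is K-semistable \cite{CDG}.

We now pass from $Y$ to $X$ by dropping one equation at a time. Suppose that $D\in|\delta L|$ is a divisor in the next complete intersection $Y'$, where $\dim Y'=d$ and $\delta\in\{1,2\}$. Let $\Gamma$ be the boundary on $Y'$ given by the equations already dropped. Assume inductively that $(D,\Gamma|_D)$ is K-semistable and that $-K_D-\Gamma|_D\sim_\QQ(1-\eps)dL$. The pair
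\[
\Big(Y',\ \Gamma+\big(1-\tfrac{1-\eps}{\delta}\big)D\Big)
\]
degenerates to the projective cone over $(D,\delta L)$. So it is K-semistable, by Proposition \ref{prop:cone} and openness. Its log anticanonical class is $(1-\eps)(d+1)L$. The new coefficient is $\eps$ if $\delta=1$ and $a$ if $\delta=2$, which completes the induction.
\end{proof}

\section{Slopes on K-polystable log Fano pairs}\label{sec:slopes}

In this section $(X,\Delta)$ is any K-polystable log Fano pair of dimension $e\geq 2$, with $-K_X-\Delta\sim_\QQ rL$. For a torsion-free sheaf or a divisor we put $\deg=(c_1\cdot L^{e-1})/L^e$. We also put $\sigma=r/e$.

\begin{proposition}\label{prop:slopes}
\leavevmode
\begin{enumerate}
\item Every subsheaf $\mathcal F\subset(S^i\Omega_X)^{**}$ satisfies $\deg\mathcal F\leq-i\sigma\rk\mathcal F$.
\item Suppose that $\Delta=\Delta'+\sum_\alpha d_\alpha M_\alpha$, where $\Delta'\geq 0$, $d_\alpha>0$, and $M_\alpha$ is a member of a linear system $\Lambda_\alpha$ without fixed components. Let $\mathcal B\subset T_X$ be a saturated subsheaf which is tangent to the fibres of each of the rational maps defined by the $\Lambda_\alpha$. Then
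\[
\deg\mathcal B\leq\sigma\rk\mathcal B+\deg\Delta'.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
We adapt the argument of \cite{Gue,DGP}. For (1) one may take $\Delta'=\Delta$.

\emph{The approximating metrics.} Let $\pi\colon Y\to X$ be a log resolution of the pair and of the systems $\Lambda_\alpha$. Let $\widetilde M_\alpha=\{s_\alpha=0\}$ be the member of the resolved, base point free, system which corresponds to $M_\alpha$. Write
\[
\pi^*(K_X+\Delta)=K_Y+\Delta_Y,\qquad\Delta_Y=\sum d_\alpha\widetilde M_\alpha+\sum a_\nu E_\nu,
\]
with distinct prime divisors $E_\nu=\{s_{E_\nu}=0\}$. Then $\pi_*\sum a_\nu E_\nu=\Delta'$, so $a_\nu<0$ only if $E_\nu$ is exceptional.

Give $\cO(\widetilde M_\alpha)$ a Fubini--Study metric from $\Lambda_\alpha$, and give $\cO(E_\nu)$ any smooth metric. Let $\Theta_\alpha$ and $\Theta_\nu$ be the curvature forms. Let $\omega_0$ be the pull-back of a K\"ahler form in $c_1(rL)$, and fix a K\"ahler form $\omega_Y$ on $Y$. By Theorem \ref{thm:moduli}(4) there is a positive current $\omega=\omega_0+dd^c\varphi$, with $\varphi$ bounded, such that
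\[
\omega^e=\exp(-\varphi)\prod|s_\alpha|^{-2d_\alpha}\prod|s_{E_\nu}|^{-2a_\nu}\,dV.
\]
Here $dV$ is a smooth volume form whose Ricci form is $\omega_0+\sum d_\alpha\Theta_\alpha+\sum a_\nu\Theta_\nu$. The current $\omega$ is a K\"ahler form on the complement $Y^\circ$ of the exceptional locus and of $\pi^{-1}(\operatorname{Supp}\Delta)$.

By Demailly's regularisation there are uniformly bounded smooth functions $\psi_\delta$ with $dd^c\psi_\delta\geq-C\omega_Y$ which converge to $\varphi$ in $C^\infty_{\mathrm{loc}}(Y^\circ)$ as $\delta\to0$. By Yau's theorem there are K\"ahler forms $\omega_\delta\in[\omega_0+\delta\omega_Y]$ and constants $C_\delta$ with
\[
\omega_\delta^e=C_\delta\exp(-\psi_\delta)\prod(|s_\alpha|^2+\delta)^{-d_\alpha}\prod(|s_{E_\nu}|^2+\delta)^{-a_\nu}\,dV .
\]
If $\widetilde M_\alpha=\sum m_EE$, then $\prod_E(|s_E|^2+\delta)^{m_E}\leq C(|s_\alpha|^2+\delta)$. As the coefficients of $\Delta_Y$ are less than $1$, it follows that $C_\delta\to 1$ and that the densities are bounded in $L^q$ for some $q>1$. Their logarithms are differences of uniformly quasi-plurisubharmonic functions. The uniform estimate of \cite{EGZ} and the Laplacian estimate of \cite[Appendix B]{BBEGZ} therefore apply. By interior regularity and the uniqueness of bounded solutions, $\omega_\delta\to\omega$ in $C^\infty_{\mathrm{loc}}(Y^\circ)$.

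\emph{The Ricci form.} We have
\[
\Theta_\nu+dd^c\log(|s_{E_\nu}|^2+\delta)=\beta_{\nu,\delta}+\frac{\delta}{|s_{E_\nu}|^2+\delta}\Theta_\nu,\qquad\beta_{\nu,\delta}\geq0.
\]
Hence
\begin{equation}\label{eq:ricci}
\Ric\omega_\delta=\omega_\delta+\theta_\delta+\sum a_\nu\beta_{\nu,\delta}+\eta_\delta,
\end{equation}
where
\begin{align*}
\theta_\delta&=\sum d_\alpha\big(\Theta_\alpha+dd^c\log(|s_\alpha|^2+\delta)\big),\\
\eta_\delta&=\omega_0+dd^c\psi_\delta-\omega_\delta+\sum\frac{a_\nu\delta}{|s_{E_\nu}|^2+\delta}\Theta_\nu .
\end{align*}
Each term of $\theta_\delta$ is a positive multiple of the pull-back of a Fubini--Study form under the map given by $\Lambda_\alpha$. So $\theta_\delta\geq 0$, and $\theta_\delta$ vanishes on $\mathcal B$.

The form $\eta_\delta$ tends to zero in $C^\infty_{\mathrm{loc}}(Y^\circ)$. For a large constant $C'$ we have $-\chi_\delta\leq\eta_\delta\leq\chi_\delta$, where $\chi_\delta=C'\omega_Y+dd^c\psi_\delta+\omega_\delta$. The measures $\chi_\delta\wedge\omega_\delta^{e-1}$ converge smoothly on compact subsets of $Y^\circ$, and their total masses are intersection numbers. Their limit is a product of currents with bounded potentials, so it does not charge $Y\setminus Y^\circ$. No mass is therefore lost near $Y\setminus Y^\circ$, and
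\[
\int_Y|\eta_\delta|_{\omega_\delta}\,\omega_\delta^e\longrightarrow0 .
\]
The same reasoning gives $\int_Y\beta_{\nu,\delta}\wedge\omega_\delta^{e-1}\to E_\nu\cdot(r\pi^*L)^{e-1}$. This limit is zero if $E_\nu$ is exceptional.

\emph{Conclusion.} For a saturated subsheaf $\mathcal F\subset T_Y$, the Chern--Weil formula \cite[Chapter V]{Kob} gives
\begin{align*}
e\,c_1(\mathcal F)\cdot[\omega_\delta]^{e-1}&\leq\int_Y\tr_{\mathcal F}(\Ric\omega_\delta)\,\omega_\delta^e,\\
e\,c_1(T_Y/\mathcal F)\cdot[\omega_\delta]^{e-1}&\geq\int_Y\tr_{\mathcal F^\perp}(\Ric\omega_\delta)\,\omega_\delta^e .
\end{align*}
We substitute \eqref{eq:ricci} and let $\delta\to0$.

In the first inequality, take for $\mathcal F$ the subsheaf induced by $\mathcal B$. Then $\theta_\delta$ contributes nothing, and $0\leq\tr_{\mathcal F}(\beta_{\nu,\delta})\,\omega_\delta^e\leq e\,\beta_{\nu,\delta}\wedge\omega_\delta^{e-1}$. This gives (2).

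In the second inequality, discard $\theta_\delta$ and the terms with $a_\nu\geq0$. We find that every torsion-free quotient of $T_X$ has slope at least $\sigma$. This is (1) for $i=1$. The general case follows because maximal slopes add under reflexive tensor products in characteristic zero.
\end{proof}

\section{Classification of K-semistable limits}\label{sec:limits}

\subsection{General results}

We first record the properties which a limit inherits automatically.

\begin{definition}
A marked log Fano pair $(X,\sum b_jD_j+\sum c_iH_i)$ is of \emph{quadric type} if there is an ample $\QQ$-Cartier Weil divisor $L$ such that $-K_X\sim(N-2k)L$, $D_j\in|2L|$, $H_i\in|L|$, and
\[
\sum_{q\geq0}h^0(X,qL)z^q=\frac{(1-z^2)^k}{(1-z)^N}.
\]
\end{definition}

Such a pair has dimension $e$ and satisfies \eqref{eq:r}. If $p\in\cP^\circ$ and $(X_p,\Delta_p)$ is log Fano, then it is of quadric type.

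\begin{lemma}\label{lem:family}
Let $(\mathcal X,\Delta_{\mathcal X})\to C$ be a family of log Fano pairs over a smooth pointed curve $(C,0)$. Suppose that over $C\setminus\{0\}$ it is either pulled back from $\cP^\circ$, or a constant family of quadric type. Then its central fibre is of quadric type.

If moreover the central fibre is $(X_p,\Delta_p)$ with $p\in\cP^\circ$, then near $0$ the family is pulled back along a map $C\to\cP^\circ$ which sends $0$ to $p$.
\end{lemma}

\begin{proof}
Extend $L$, $D_j$ and $H_i$ to Weil divisors $\mathcal L$, $\mathcal D_j$ and $\mathcal H_i$ by taking closures. The central fibre $X_0$ is integral, so after shrinking $C$ the linear equivalences in the definition hold on $\mathcal X$. In particular $r\mathcal L\sim_\QQ-K_{\mathcal X}-\Delta_{\mathcal X}$, so $\mathcal L$ is $\QQ$-Cartier and relatively ample.

Since $\mathcal X$ is klt, the sheaves $\cO(q\mathcal L)$ are Cohen--Macaulay \cite[Corollary 5.25]{KM}. Hence they restrict to the divisorial sheaves $\cO(qL_0)$ on $X_0$. These have no higher cohomology for $q\geq0$, by Kawamata--Viehweg vanishing. So the section ring of $\mathcal L$ is flat over $C$ and restricts to the section ring of $L_0$. This proves the first claim.

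For the second, lift the $x_i$ to sections of $\mathcal L$, and lift $t_j$ and $h_i$ to equations of $\mathcal D_j$ and $\mathcal H_i$. By Nakayama's lemma, the $x_i$ and $t_j$ generate the section ring near $0$. Their relations in degree two form a subbundle of rank $\kappa$. This gives a map to $\cP$, which lands in $\cP^\circ$ near $0$. These relations generate all the others, by comparison of Hilbert series.
\end{proof}

\begin{lemma}\label{lem:rank}
Let $(X,\Delta)$ be a K-semistable pair of quadric type. Then $(\vec b,\vec c)\in\Pi$, and every non-zero quadric in the kernel of $S^2H^0(X,L)\to H^0(X,2L)$ has rank at least $2\kappa+3$.
\end{lemma}

\begin{proof}
A prime component $E$ of $D_j$ has $A_{X,\Delta}(E)\leq1-b_j$ and $S_L(E)\geq\frac1{2(e+1)}$. By Theorem \ref{thm:val} and \eqref{eq:r}, $b_j\leq a$. In the same way $c_i\leq\eps$.

Consider a relation of rank $\varrho$, and let $V'\subset H^0(X,L)$ be the $\varrho$-dimensional space of its variables. The image of the rational map given by $V'$ has dimension $d$, with $1\leq d\leq\varrho-2$. Let $P\in X$ be a general point. Choose $x_0,\dots,x_d\in V'$ with $x_0(P)\neq0$, such that the functions $u_i=x_i/x_0$, for $1\leq i\leq d$, extend to local coordinates $u_1,\dots,u_e$ centred at $P$.

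For each $x\in V'$, the function $x/x_0$ is a power series in $u_1,\dots,u_d$ alone. As $\dim V'\geq d+2$, there is a non-zero $y\in V'$ for which $y/x_0$ has order $\ell\geq2$. After a general linear change of $x_1,\dots,x_d$, the monomial $u_1^\ell$ occurs in $y/x_0$.

Let $v$ be the order of vanishing along the component of $\{u_1=\dots=u_d=0\}$ through $P$. Then $A_{X,\Delta}(v)=d$. Order the monomials $u^\alpha$ first by $\alpha_1+\dots+\alpha_d$, then by $\alpha_2+\dots+\alpha_d$, and then lexicographically. Taking least monomials defines an Okounkov body $\Sigma\subset\mathbb R^e_{\geq0}$ for $L$. The exponents equidistribute in $\Sigma$ \cite{Bou}, so $S_L(v)$ is the sum of the first $d$ coordinates of the barycentre of $\Sigma$.

The sections $y,x_2,\dots,x_d$ show that the maxima of these $d$ coordinates on $\Sigma$ are at least $2,1,\dots,1$. On a convex body of dimension $e$, the mean of a non-negative linear function is at least $1/(e+1)$ times its maximum. Hence $S_L(v)\geq(d+1)/(e+1)$. Theorem \ref{thm:val} now gives $d\geq(1-\eps)(d+1)$. By \eqref{eq:small},
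\[
\varrho\geq d+2\geq1+1/\eps>2\kappa+2.\qedhere
\]
\end{proof}

\subsection{The limiting map is generically finite}

The next statement is the main step of the paper.

\begin{proposition}\label{prop:finite}
Let $(X,\Delta)$ be a K-polystable pair of quadric type. Let $x_0,\dots,x_n$ be a basis of $V=H^0(X,L)$, and let $t_j\in H^0(X,2L)$ be an equation of $D_j$. Then the field generated by the $x_i/x_0$ and the $t_j/x_0^2$ has transcendence degree $e$.
\end{proposition}

\begin{proof}
Let $\mathcal B\subset T_X$ be the saturated subsheaf of derivations which kill this field. Put $\nu=\rk\mathcal B$, and let $\mathcal A\subset\Omega_X^{**}$ be the annihilator of $\mathcal B$. We must show that $\nu=0$. Let $F$ be the fixed divisor of $|V|$. Put $M=L-F$ and $f=\deg F\geq0$.

\emph{An upper bound for $\deg\mathcal A$.} The divisor $H_i$ belongs to $|V|$, and $D_j$ belongs to the system spanned by $t_j$ and the image of $S^2V$. The fixed parts of these systems are supported on $F$, and $\mathcal B$ is tangent to the fibres of the associated maps. Apply Proposition \ref{prop:slopes}(2) to the moving parts. The remainder $\Delta'\leq\Delta$ is supported on $F$ and has coefficients less than $1$, so $\deg\Delta'\leq f$. Hence
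\begin{equation}\label{eq:upper}
\deg\mathcal A=\deg K_X+\deg\mathcal B\leq-N+2k+\sigma\nu+f.
\end{equation}

\emph{The linear forms.} After removing a subset of codimension two, we may assume that $X$ is smooth and that $V$ generates $M$. For $i\geq1$, let $\mathcal N_i\subset V\otimes M^{-1}$ be the kernel of the map to the $(i-1)$-jets of $M$, twisted by $M^{-1}$. Then $\mathcal N_i=0$ for large $i$. Taking the leading term of a section gives injections
\[
\mathcal N_i/\mathcal N_{i+1}\hookrightarrow S^i\Omega_X .
\]
For $i\geq2$ these are the projective fundamental forms of the map given by $|V|$.

Let $d$ be the dimension of the image of this map. Then $\rk\mathcal N_2=n-d$, and Proposition \ref{prop:slopes}(1) gives $\deg\mathcal N_2\leq-2\sigma(n-d)$. We also have $\deg\mathcal N_1=-N(1-f)$. So the saturation $\mathcal A_1\subset\mathcal A$ of $\mathcal N_1/\mathcal N_2$ has rank $d$, and
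\begin{equation}\label{eq:lower1}
\deg\mathcal A_1\geq-N(1-f)+2\sigma(n-d).
\end{equation}

\emph{The boundary equations.} Put $\ell=\rk(\mathcal A/\mathcal A_1)=e-\nu-d$. Then $\ell\leq l$ and $n-d=k+\ell+\nu$.

Where $x\in V$ generates $M$, consider $x^2\,\mathrm d(t_j/x^2)$ modulo $\mathcal A_1$. It does not depend on $x$, because the differentials of ratios of elements of $V$ lie in $\mathcal A_1$. So it is a rational section of $(\mathcal A/\mathcal A_1)\otimes M^2$. Its poles are bounded by $3F$, since those of $t_j/x^2$ are bounded by $2F$. These sections span $\mathcal A/\mathcal A_1$ generically. Choosing $\ell$ independent ones gives an injection $\cO(-2L-F)^{\oplus\ell}\to\mathcal A/\mathcal A_1$, so
\begin{equation}\label{eq:lower2}
\deg(\mathcal A/\mathcal A_1)\geq-\ell(2+f).
\end{equation}

Combining \eqref{eq:upper}, \eqref{eq:lower1} and \eqref{eq:lower2}, we obtain
\[
\sigma\nu\leq2(k+\ell)(1-\sigma)-(N-\ell-1)f .
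\]
By \eqref{eq:r}, $\sigma=r/e>1-\eps$. Therefore $(1-\eps)\nu\leq2\kappa\eps$. By Lemma \ref{lem:rank} and \eqref{eq:small} we have $2\kappa\eps<1-\eps$. Hence $\nu=0$.
\end{proof}

\begin{theorem}\label{thm:limits}
Every K-semistable pair of quadric type is isomorphic, as a marked pair, to $(X_p,\Delta_p)$ for some $p\in\cP^\circ$.
\end{theorem}

\begin{proof}
Suppose first that the pair is K-polystable, and keep the notation of Proposition \ref{prop:finite}. Since $h^0(X,2L)=\dim S^2V-k$, the kernel of $S^2V\oplus T\to H^0(X,2L)$ contains a subspace $R$ of dimension $\kappa$. Together with the equations of the $H_i$, it defines a point $p\in\cP$. No $t_j$ lies in $R$, so $p\in\cP^\circ$ by Lemma \ref{lem:rank}.

Consider the homomorphism $A_p\to\bigoplus_qH^0(X,qL)$. Its source is a domain of dimension $e+1$ by Lemma \ref{lem:good}, and its image has dimension $e+1$ by Proposition \ref{prop:finite}. So it is injective. The two rings have the same Hilbert series, so it is an isomorphism.

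In general, take a special test configuration with K-polystable central fibre. This fibre is of quadric type by Lemma \ref{lem:family}, so it comes from $\cP^\circ$. By the second part of that lemma, so does the general fibre.
\end{proof}

\section{The CM weight}\label{sec:cm}

We now identify \eqref{eq:mu} with the weight that governs K-stability. The family over $\cP$ is not flat, so a destabilising one-parameter subgroup need not give a test configuration. The same difficulty is discussed in \cite{SS,Pap}. We avoid it by comparing two families over a curve whose central fibres both lie in $\cP^\circ$. The comparison is an instance of the principle that K-semistable fillings minimise the CM degree, and it uses the argument with basis type divisors from \cite{BX}.

Let $\cO$ be the local ring of a smooth pointed curve, with uniformiser $s$ and fraction field $K$. Let $\mathbf p,\mathbf p'\in\cP^\circ(\cO)$ be equivalent under $G(K)$, with special points $p$ and $p'$. By the elementary divisor theorem, we can choose coordinates $(x,t)$ for $\mathbf p$ and $(x',t')$ for $\mathbf p'$ such that the equivalence is
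\[
x_i=s^{w_i}x_i',\qquad t_j=s^{\tau_j}t_j'.
\]
Take a primitive Pl\"ucker vector of the relations of $\mathbf p$, and let $\wt(R)$ be its order in $s$ when written in the coordinates $(x',t')$. Define $\wt(h_i)$ in the same way. Let $\mu(\mathbf p,\mathbf p')$ be given by the formula in \eqref{eq:mu}. If $\mathbf p$ is constant and $\mathbf p'$ is its translate by a one-parameter subgroup $\lambda$, then this number is $\mu(p,\lambda)$. By \eqref{eq:inv}, an invariant $\Phi$ of degree $M$ satisfies
\begin{equation}\label{eq:height}
\ord_s\Phi(\mathbf p')=\ord_s\Phi(\mathbf p)+M\mu(\mathbf p,\mathbf p').
\end{equation}

\begin{lemma}\label{lem:cm}
If $(X_p,\Delta_p)$ is K-semistable, then $\mu(\mathbf p,\mathbf p')\geq0$. If moreover $\lambda$ is a one-parameter subgroup whose limit at $p$ lies in $\cP^\circ$, then $\mu(p,\lambda)$ is a positive multiple of the Donaldson--Futaki invariant of the induced test configuration.
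\end{lemma}

\begin{proof}
Let $A$ and $A'$ be the graded $\cO$-algebras of $\mathbf p$ and $\mathbf p'$, and let $\mathcal C=\Spec A$ and $\mathcal C'=\Spec A'$. By \eqref{eq:shift} we may shift the weights so that they are all non-negative. Then $A\subset A'$. The central fibre of $\mathcal C'$ is integral, so it defines a divisorial valuation $v$ over $\mathcal C$, centred in the central fibre $\mathcal C_0$.

The relative dualising sheaves of $\mathcal C$ and $\mathcal C'$ are generated by residue forms. Up to a unit, the first generator is $s^{\sum w_i+\sum\tau_j-\wt(R)}$ times the second. If $\Delta_{\mathcal C}$ denotes the cone over the boundary, it follows that
\begin{equation}\label{eq:A}
A_{\mathcal C,\,\mathcal C_0+\Delta_{\mathcal C}}(v)=\sum w_i+\sum(1-b_j)\tau_j-\wt(R)-\sum c_i\wt(h_i).
\end{equation}

Let $\ell_q$ be the length of $A'_q/A_q$. Taking determinants in the Koszul resolutions of $A$ and $A'$ gives
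\[
\sum_q\ell_qz^q=\frac{(1-z^2)^k}{(1-z)^N}\left(\frac{z}{1-z}\sum w_i+\frac{z^2}{1-z^2}\Big(\sum\tau_j-\wt(R)\Big)\right).
\]
Therefore
\begin{equation}\label{eq:S}
S:=\lim_{q\to\infty}\frac{\ell_q}{q\rk A_q}=\frac1{e+1}\Big(\sum w_i+\frac12\sum\tau_j-\frac12\wt(R)\Big).
\end{equation}
By \eqref{eq:r}, \eqref{eq:A} and \eqref{eq:S},
\[
\mu(\mathbf p,\mathbf p')=A_{\mathcal C,\,\mathcal C_0+\Delta_{\mathcal C}}(v)-rS .
\]
For a one-parameter subgroup, the right-hand side is the quantity $A_{X_p,\Delta_p}-rS_L$ of the induced valuation on $X_p$. So the second claim follows from Theorem \ref{thm:val}.

For the first claim, choose an $\cO$-basis $(g_i)$ of $A_q$ which diagonalises the inclusion $A_q\subset A_q'$. Then $\sum v(g_i)=\ell_q$. The divisor $B=\frac1{q\rk A_q}\sum\operatorname{div}(g_i)$ restricts on $\mathcal C_0$ to the cone over a $q$-basis type divisor $B_0$.

Fix a rational number $0<\gamma<1$. For large divisible $q$, the pair $(X_p,\Delta_p+\gamma rB_0)$ is log canonical by Theorem \ref{thm:val}. Its log anticanonical class is a positive multiple of $L$, so the affine cone over it is log canonical as well. By inversion of adjunction, $(\mathcal C,\mathcal C_0+\Delta_{\mathcal C}+\gamma rB)$ is log canonical near $\mathcal C_0$. Evaluating at $v$ gives
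\[
A_{\mathcal C,\,\mathcal C_0+\Delta_{\mathcal C}}(v)\geq\gamma r\,\frac{\ell_q}{q\rk A_q}.
\]
Now let $q\to\infty$ and then $\gamma\to1$.
\end{proof}

\begin{theorem}\label{thm:KtoGIT}
Let $p\in\cP^\circ$. If $(X_p,\Delta_p)$ is K-semistable (respectively K-polystable), then $p$ is GIT semistable (respectively polystable).
\end{theorem}

\begin{proof}
By Lemma \ref{lem:rank} and Proposition \ref{prop:nonempty}, $\cP^{ss}$ is non-empty. Choose $\mathbf p\in\cP^\circ(\cO)$ with special point $p$ and generic point in $\cP^{ss}$. By semistable reduction in GIT, after a finite base change there is an equivalent $\mathbf p'$ with special point $p'\in\cP^{ss}$. By Lemma \ref{lem:ssgood}, $p'\in\cP^\circ$. Choose an invariant $\Phi$ with $\Phi(p')\neq0$. Then \eqref{eq:height} and Lemma \ref{lem:cm} give $\ord_s\Phi(\mathbf p)\leq0$. So $\Phi(p)\neq0$, and $p$ is semistable.

Suppose now that the pair is K-polystable. Choose a one-parameter subgroup $\lambda$ which takes $p$ to a polystable point $p'$. Then $\mu(p,\lambda)=0$ and $p'\in\cP^\circ$. The induced test configuration is normal, and its Donaldson--Futaki invariant vanishes by Lemma \ref{lem:cm}. So it is a product. The connected group $\mathbb G_m$ preserves each component of the boundary, so $p$ and $p'$ define isomorphic marked pairs. By Lemma \ref{lem:good} they lie in the same orbit.
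\end{proof}

\section{Proof of the main theorem and the wall crossings}\label{sec:main}

By a \emph{limit} of quadric arrangements we mean the marked central fibre of a family of log Fano pairs over a smooth pointed curve which, away from the marked point, is a family of quadric arrangements in $\PP^n$. Let $\overline M^K(\vec b,\vec c)$ be the reduced closure of the image of the K-semistable arrangements in the K-moduli space of log Fano pairs.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:range}, and let $(\vec b,\vec c)$ be any positive rational coefficients.
\begin{enumerate}
\item The assignment $p\mapsto(X_p,\Delta_p)$ is a bijection from the $G$-orbits in $\cP^{ss}$ to the isomorphism classes of marked K-semistable limits of quadric arrangements.
\item The pair $(X_p,\Delta_p)$ is K-polystable (respectively K-stable) if and only if $p$ is GIT polystable (respectively stable).
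\item Forgetting the marking gives a finite surjective morphism $\overline M^{GIT}(\vec b,\vec c)\to\overline M^K(\vec b,\vec c)$.
\end{enumerate}
\end{theorem}

\begin{proof}
A K-semistable limit is of quadric type by Lemma \ref{lem:family}. It comes from a point of $\cP^\circ$ by Theorem \ref{thm:limits}, and this point is semistable by Theorem \ref{thm:KtoGIT}. Its orbit is unique by Lemma \ref{lem:good}.

Conversely, let $p\in\cP^{ss}$. By Lemma \ref{lem:ssgood}, $p\in\cP^\circ$ and $(\vec b,\vec c)\in\Pi$. By Proposition \ref{prop:nonempty}, the K-semistable arrangements contain a dense open subset of $\cP$. Choose a curve through $p$ which meets this subset. After a finite base change, the family over the punctured curve has a K-semistable limit.

By the first paragraph and Lemma \ref{lem:family}, the new family comes from a curve in $\cP^{ss}$, with special point $p'$. The two curves are generically $G$-equivalent, since they differ by a choice of generators of the same section ring. So $p$ and $p'$ have the same image in $\overline M^{GIT}(\vec b,\vec c)$.

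By Lemma \ref{lem:family} and Theorem \ref{thm:limits}, the K-polystable degeneration of $(X_{p'},\Delta_{p'})$ comes from a point $p''\in\cP^\circ$ in the closure of $G\cdot p'$. This point is GIT polystable by Theorem \ref{thm:KtoGIT}. Its orbit is therefore the unique closed orbit in the fibre of the quotient map through $p$, and it lies in the closure of $G\cdot p$. By openness, $(X_p,\Delta_p)$ is K-semistable. It is a limit of arrangements along the curve chosen above. This proves (1).

If $p$ is polystable, then $p\in G\cdot p''$, so $(X_p,\Delta_p)$ is K-polystable. The converse is Theorem \ref{thm:KtoGIT}. The stabiliser of $p$ is the automorphism group of the marked pair, which has finite index in $\operatorname{Aut}(X_p,\Delta_p)$. So the statement on stability follows from Theorem \ref{thm:moduli}(2). This proves (2).

The family over $\cP^{ss}$ gives a $G$-invariant morphism to $\overline M^K(\vec b,\vec c)$, which descends to the projective quotient. It is surjective because it is proper and dominant. It is finite by (1) and (2), because a given boundary has only finitely many markings.
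\end{proof}

\begin{corollary}\label{cor:domain}
A quadric arrangement is K-semistable if and only if $(\vec b,\vec c)\in\Pi$. If $\kappa\geq2$ and $(\vec b,\vec c)$ lies in the interior of $\Pi$, then every quadric arrangement is K-stable. In that case the normalisation of $\overline M^K(\vec b,\vec c)$ is the quotient of $\overline M^{GIT}(\vec b,\vec c)$ by the permutations of divisors with equal degree and equal coefficient.
\end{corollary}

\begin{proof}
The first claim follows from Lemma \ref{lem:rank}, Proposition \ref{prop:nonempty} and Theorem \ref{thm:main}.

Let $p$ be an arrangement, and suppose that $\mu(p,\lambda)=0$ at an interior point of $\Pi$. This function is affine and non-negative on $\Pi$, so it vanishes identically. Consider the vertex with $J=\{1,\dots,l\}$ and $I=\emptyset$. There, equality holds in \eqref{eq:WJ}. A smooth complete intersection of at least two quadrics is a stable point of the Grassmannian \cite{Ben}, so all the $w_i$ are equal. After a shift they vanish, and the same vertex gives $\wt(R)=0$. Removing $j$ from $J$ then gives $\tau_j=0$. So $\lambda$ is trivial in $G$, and $p$ is stable.

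The markings of an arrangement differ exactly by the stated permutations. The quotient by these permutations is therefore a normal variety which is finite and birational over $\overline M^K(\vec b,\vec c)$.
\end{proof}

The linearisation depends affinely on $(\vec b,\vec c)$. By Theorem \ref{thm:main}, the walls and chambers for K-stability are therefore those of the VGIT problem \cite{DH,Tha} on $\cP$. We finish by locating walls at which the underlying variety changes.

\begin{corollary}\label{cor:walls}
\leavevmode
\begin{enumerate}
\item The variety underlying a K-semistable limit is the cone in $\PP(1^{n+1},2^j)$ over a complete intersection of $k+j$ quadrics in $\PP^n$, where $0\leq j\leq l$ and $aj\leq b_1+\dots+b_l$.
\item Let $k=m=0$ and $b_1=\dots=b_l=b$. For $1\leq j\leq l$ put
\[
\beta_j=\frac{j(n+1)}{2l(n+1-j)}.
\]
No cone over an intersection of $j$ quadrics occurs for $b<\beta_j$. The cone over a smooth intersection of $j$ quadrics, with boundary given by $l$ general linear forms in the variables of weight two, is K-semistable if and only if $b=\beta_j$. In particular, each $\beta_j$ is a wall.
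\item In the setting of {\rm(2)}, the quotient at $b=\beta_l$ is $\Gr(l,S^2V)/\!\!/\SL(V)$, and the quotient is empty for $b>\beta_l$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) The description follows from Theorem \ref{thm:main} and Lemma \ref{lem:good}. For the inequality, give weight $1$ to $V$ and weight $0$ to $T$. Then $\wt(R)=2(k+j)$, and \eqref{eq:shift} gives $\mu=2(b_1+\dots+b_l-aj)$.

(2) Here $\eps=2lb/N$ and $a=\frac12+\frac{lb}N$, so $lb-aj$ has the sign of $b-\beta_j$. The first claim thus follows from (1).

The pair in the second claim has $R=W\oplus U$. Here $W\subset S^2V$ defines a smooth intersection of $j$ quadrics, and $U\subset T$ is a general subspace of dimension $l-j$. We have $\wt(W)\leq\frac{2j}N\sum w_i$. All Pl\"ucker coordinates of $U$ are non-zero, so $\wt(U)\leq\frac{l-j}l\sum\tau_i$. Hence
\[
\mu\geq(lb-aj)\Big(\frac2N\sum w_i-\frac1l\sum\tau_i\Big),
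\]
with equality when $\lambda$ acts by scalars on $V$ and on $T$. So the point is semistable exactly when $lb=aj$.

(3) The inequality $b\leq a$ is equivalent to $b\leq\beta_l$. So the quotient is empty for $b>\beta_l$, by Lemma \ref{lem:ssgood}. For $b=a$, condition \eqref{eq:inv} says that invariants have weight zero for $\mathbb G_m^l$. They are therefore the $\SL(V)$-invariant polynomials in the Pl\"ucker coordinates of the projection of $R$ to $S^2V$.
\end{proof}

\end{document}
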